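# A short proof of the Morse theorems for tubular neighborhoods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Commaret proved that the sublevel sets of a Morse function on a regular offset of a compact set are built by attaching one cell per critical point. We give a short proof. We replace the constraint by a penalty term, insert an explicit quadratic form at each critical point, and mollify. The result is an ordinary smooth Morse function on a region of $\mathbb R^d$, to which the classical theory applies.

## 1. The theorem and what is new

### Definitions

Write $\partial h(x)$ for the Clarke gradient of a locally Lipschitz function $h$. A point $x$ is *critical for $h$* if $0\in\partial h(x)$.

Let $Y\subset\mathbb R^d$ be nonempty and compact, with distance function $d_Y$. Fix a regular value $\varepsilon>0$ of $d_Y$, so that no point of $\{d_Y=\varepsilon\}$ is critical. Put
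$$g=d_Y-\varepsilon,\qquad X=\{g\le 0\},\qquad X^*=\overline{\mathbb R^d\setminus X}.$$
Let $f$ be $C^2$ near $X$, and put $X_c=X\cap\{f\le c\}$.

The following definitions are those of Fu [6] and Commaret [4]. The tangent cone $\operatorname{Tan}(S,x)$ is the closed cone of limits of $(x_k-x)/s_k$, where $x_k\in S$ and $s_k\to0^+$. For $x$ in the boundary $\operatorname{bd}X$, put
$$\operatorname{Nor}(X,x)=\{\nu:\langle \nu,v\rangle\ge0\text{ for all }v\in \operatorname{Tan}(X^*,x)\}.$$
The normal bundle $\operatorname{Nor}X$ consists of the pairs $(x,n)$ with $x\in\operatorname{bd}X$, $n\in \operatorname{Nor}(X,x)$ and $|n|=1$.

A pair $(p,n)\in\operatorname{Nor}X$ is *regular* if $T=\operatorname{Tan}(\operatorname{Nor}X,(p,n))$ is a linear space of dimension $d-1$. The principal curvatures $\kappa_i\in\mathbb R\cup\{\infty\}$ are then defined by the standard description of $T$ [6, §4; 14, Ch. 4]. There is an orthonormal basis $(b_i)$ of $n^\perp$ such that $T$ is spanned by the vectors $(b_i,\kappa_ib_i)$ for finite $\kappa_i$, and $(0,b_i)$ for infinite $\kappa_i$.

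Write $n^\perp=E\oplus Z$, where $E$ is spanned by the $b_i$ of finite curvature and $Z$ by the others. The second fundamental form on $E$ is $\mathrm{II}(b_i,b_j)=\kappa_i\delta_{ij}$. Thus $E$ is the projection of $T$ to the first factor, and
$$\langle v,u'\rangle=\mathrm{II}(u,u')\qquad\text{for }(u,v)\in T,\ u'\in E.\tag{1}$$

There are two kinds of *critical points of $f|_X$*.

- An interior point $p$ is critical if $\nabla f(p)=0$. It is *nondegenerate* if $\nabla^2f(p)$ is invertible. Then $\lambda_p$ denotes the index of $\nabla^2f(p)$.
- A boundary point $p$ is critical if $-\nabla f(p)\in\operatorname{Nor}(X,p)$. It is *nondegenerate* if $\nabla f(p)=-\alpha n$ with $\alpha>0$ and $(p,n)$ regular, and the form $Q=\nabla^2f(p)|_E+\alpha\,\mathrm{II}$ on $E$ is nondegenerate. Then
$$\lambda_p=\operatorname{index}Q+\dim Z.$$

Let $P$ be the set of these points. The elements of $f(P)$ are the *critical values*, and all other numbers are *regular values*. We call $f|_X$ *Morse* if every point of $P$ is nondegenerate.

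**Theorem A** (Commaret [4], Theorem 1.1 and its precise form in §3.4). *Suppose $f|_X$ is Morse.*

1. *The set $P$ is finite.*
2. *If $[a,b]$ contains no critical value, then $X_a$ is a strong deformation retract of $X_b$.*
3. *If $c$ is a critical value and $\delta>0$ is small, then $X_{c+\delta}$ has the homotopy type of $X_{c-\delta}$ with one $\lambda_p$-cell attached for each $p\in P$ with $f(p)=c$.*
4. *If $c$ is a regular value, then $X_c$ has the homotopy type of a CW complex with one $\lambda_p$-cell for each $p\in P$ with $f(p)<c$, attached in order of increasing $f(p)$.*

### Previous work

The smooth theory is classical [13]. Fu [6] extended it to $C^{1,1}$ domains and to sets of positive reach. The stratified and piecewise smooth theories [1, 7, 8] require a local finiteness that offsets of arbitrary compact sets need not have.

To my knowledge, the only previous proof of Theorem A is that of [4], which adapts Fu's method. It erodes $X$ to a family of $C^{1,1}$ domains and translates $f$ accordingly. It compares sublevel sets through a seven-case and a five-case estimate on Clarke gradients. It then follows the critical points and their Hessians through the erosion, and applies Fu's $C^{1,1}$ Morse theory. Levels with several critical points need a further construction.

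### What is new

The contribution of this paper is a simpler proof of Theorem A, through the following reduction to the smooth case.

**Theorem B.** *Suppose $f|_X$ is Morse, and let $\beta>\max_Xf$. There is a $C^\infty$ function $\Phi:\mathbb R^d\to\mathbb R$ such that:*

- *the set $\{\Phi\le\beta\}$ is compact, and the critical points of $\Phi$ in it are exactly the points of $P$;*
- *each $p\in P$ is a nondegenerate critical point of $\Phi$, with value $f(p)$ and index $\lambda_p$;*
- *$X_c\simeq\{\Phi\le c\}$ for every regular value $c\le\beta$.*

The proof works with one fixed function, $F=f+K\max(g,0)$. It needs no erosion, no reach estimates and no $C^{1,1}$ Morse theory. A single local statement, Lemma 4, gives both the isolation of the critical points and their indices. All critical points are treated at once.

Several ingredients are known. The exact penalty $F$ is Clarke's [3, §2.4]. Lemma 1 is the usual pseudo-gradient argument [2, 9], and a version appears in [4]. It is also known that mollification creates no critical points away from the Clarke critical set; see [11]. Comparing two functions along the segment joining them is a standard way to compute critical groups [12, Ch. 8]; see also [10, §4]. The steps specific to this proof are the quadratic model in Lemma 4 and the truncation in Lemma 2 that inserts it. All four lemmas are proved below.

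### Quoted tools

We use the basic calculus of Clarke gradients [3, Ch. 2].

- **(C1)** The set $\partial h(x)$ is nonempty, compact and convex, and contains $\nabla h(x)$ when that exists. The map $\partial h$ is locally bounded and has closed graph. In particular, if $\langle\xi,v\rangle>c$ for all $\xi\in\partial h(x)$, then the same holds at all points near $x$.
- **(C2)** If $\phi$ is $C^1$ and $K\in\mathbb R$, then $\partial(\phi+Kh)=\nabla\phi+K\partial h$. The Clarke gradients of $\max(h_1,h_2)$ and $\min(h_1,h_2)$ lie in $\operatorname{conv}(\partial h_1\cup\partial h_2)$.
- **(C3)** Along a $C^1$ curve $\gamma$, for almost every $t$ we have $(h\circ\gamma)'(t)=\langle\xi,\gamma'(t)\rangle$ for some $\xi\in\partial h(\gamma(t))$.
- **(C4)** For $x\notin Y$, the set $\partial d_Y(x)$ is the convex hull of the vectors $(x-y)/|x-y|$, where $y$ runs over the points of $Y$ nearest to $x$.

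Recall that the shortest vector $\xi_0$ of a compact convex set satisfies $\langle\xi,\xi_0\rangle\ge|\xi_0|^2$ for every $\xi$ in the set.

We also use classical Morse theory [13, §3].

- **(M)** Let $\Phi$ be $C^\infty$, and suppose $\{\Phi\le\beta\}$ is compact and contains no degenerate critical point. Then statements 3 and 4 of Theorem A hold for the sublevel sets of $\Phi$ below $\beta$, with the usual indices. Moreover, a homotopy equivalence $S\to S'$ extends to one from $S$ with finitely many cells attached to $S'$ with cells of the same dimensions attached.

## 2. Two lemmas on Lipschitz functions

**Lemma 1 (deformation).** *Let $h:\mathbb R^d\to\mathbb R$ be locally Lipschitz, with $C=h^{-1}[a,b]$ compact. Suppose $|\xi|>\mu>0$ for all $x\in C$ and $\xi\in\partial h(x)$. Then there is a strong deformation retraction $(D_t)_{t\in[0,1]}$ of $\{h\le b\}$ onto $\{h\le a\}$ such that*
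$$a\le h(D_tx)\le h(x)-\mu|D_tx-x|\qquad(x\in C).$$

By (C1), such a $\mu$ exists whenever the compact set $C$ contains no critical point of $h$.

*Proof.* For $x\in C$, let $\xi_0$ be the shortest vector of $\partial h(x)$. The unit vector $v=-\xi_0/|\xi_0|$ satisfies $\langle\xi,v\rangle<-\mu$ for all $\xi\in\partial h(z)$ and all $z$ near $x$. A partition of unity gives a smooth compactly supported vector field $V$, with $|V|\le1$, that satisfies the same inequality on a neighborhood of $C$. By (C3), $h$ decreases at rate at least $\mu$ along the flow $\varphi$ of $V$ in that neighborhood.

The orbit of $x\in C$ therefore stays in $C$ until a time $\tau(x)\le(h(x)-a)/\mu$, when it crosses the level $a$. The crossing is strict, so $\tau$ is continuous. It vanishes on $\{h=a\}$. Extend $\tau$ by zero to $\{h\le a\}$, and put $D_tx=\varphi_{t\tau(x)}(x)$. The estimate follows from $|D_tx-x|\le t\tau(x)$. ∎

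**Lemma 2 (smoothing).** *Let $F:\mathbb R^d\to\mathbb R$ be Lipschitz and let $C$ be compact. Let $P\subset C$ be a finite set containing every critical point of $F$ in $C$. Suppose that for each $p\in P$ there is an invertible symmetric matrix $A_p$ such that*
$$0\notin S_p(x):=\operatorname{conv}\big(\partial F(x)\cup\{A_p(x-p)\}\big)\qquad\text{for all }x\ne p\text{ near }p.\tag{2}$$
*Then for every $\eta>0$ there is a $C^\infty$ function $\Phi$ with $|\Phi-F|\le\eta$ that has no critical point in $C\setminus P$ and, near each $p\in P$, equals*
$$q_p(x)=F(p)+\tfrac12\langle A_p(x-p),x-p\rangle.$$

*Proof. Step 1: insert the quadratics.* Choose disjoint open balls $B_p$, centered at the points $p$, such that (2) holds on $B_p\setminus\{p\}$. Choose smooth functions $\chi_p:\mathbb R^d\to[0,1]$, compactly supported in $B_p$ and equal to $1$ near $p$. For $0<\delta\le\eta/2$, define
$$G=\max\big(F-\delta\chi_p,\ \min(q_p,\ F+\delta\chi_p)\big)\quad\text{on }B_p,$$
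and $G=F$ outside the balls.

Then $G=F$ off the supports of the $\chi_p$, the function $G$ is Lipschitz, and $|G-F|\le\delta$. Near $p$ we have $|q_p-F|<\delta=\delta\chi_p$, so $G=q_p$ there. By (C2),
$$\partial G(x)\subset S_p(x)+[-\delta,\delta]\,\nabla\chi_p(x)\qquad(x\in B_p).$$
The support of $\nabla\chi_p$ is compact and omits $p$. On it, the sets $S_p(x)$ are uniformly bounded away from $0$, by (2) and (C1). Elsewhere in $B_p\setminus\{p\}$ the second term vanishes and (2) applies directly. So we can fix $\delta$ small enough that $G$ has no critical point in $C\setminus P$.

*Step 2: mollify.* Let $G_r$ be the convolution of $G$ with a smooth even probability density supported in the ball of radius $r$. Choose open balls $O_p$ about $p$ such that $G=q_p$ and $\chi_p=1$ on a neighborhood of $\overline{O_p}$. For small $r$, we have $G_r=q_p+c_p(r)$ on $O_p$, where the constants $c_p(r)$ tend to $0$ with $r$.

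By (C1), the compact set $C'=C\setminus\bigcup_p O_p$ has a finite open cover with the following property. On each member, $\langle\nabla G,v\rangle\ge\sigma$ almost everywhere, for a unit vector $v$ depending on the member and a common constant $\sigma>0$. For small $r$, every ball of radius $r$ centered in $C'$ lies in one member. Averaging gives $|\nabla G_r|\ge\sigma$ on $C'$. Hence
$$\Phi=G_r-\sum_{p\in P}c_p(r)\chi_p$$
has the required properties when $r$ is small. ∎

## 3. The penalty function

If $g(x)=0$, call $w$ *outward at $x$* when $\langle\zeta,w\rangle>0$ for all $\zeta\in\partial g(x)$. Outward vectors exist: the shortest vector of $\partial g(x)$ is one.

**Lemma 3.** *Let $g(x)=0$.*

(a) *If $s_k\to0^+$ and $(x_k-x)/s_k$ tends to an outward vector, then $g(x_k)>0$ for large $k$. Consequently $\operatorname{bd}X=\{g=0\}$ and $X^*=\{g\ge0\}$.*

(b) *For $\zeta\in\partial g(x)$ and $z\in X^*$, we have $\langle\zeta,z-x\rangle\ge-|z-x|^2/(2\varepsilon)$.*

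(c) *$\operatorname{Nor}(X,x)=[0,\infty)\cdot\partial g(x)$.*

*Proof.* (a) By (C1) and (C3), $g$ increases strictly along the segment from $x$ to $x_k$ when $k$ is large.

(b) If $y\in Y$ is nearest to $x$, then $|z-y|^2\ge\varepsilon^2=|x-y|^2$. Expanding gives the claim for $\zeta=(x-y)/\varepsilon$, and (C4) gives it for all $\zeta$.

(c) Let $W=\{v:\langle\zeta,v\rangle\ge0\text{ for all }\zeta\in\partial g(x)\}$. By (b), $\operatorname{Tan}(X^*,x)\subset W$. By (a), this tangent cone contains the outward vectors, which are dense in $W$. So it equals $W$. The cone $[0,\infty)\cdot\partial g(x)$ is closed and convex, because $\partial g(x)$ is compact, convex and omits $0$. The bipolar theorem now gives (c). ∎

After multiplying $f$ by a cutoff equal to $1$ near $X$, we may assume that $f$ is defined on $\mathbb R^d$ and has compact support. Put $L=\max|\nabla f|$, and fix $\beta>\max_Xf$.

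By (C1) and compactness, there are $\mu,\rho>0$ such that $|\zeta|>\mu$ whenever $\zeta\in\partial g(x)$ and $0\le g(x)\le\rho$. Define
$$F=f+K\max(g,0),$$
with $K$ so large that
$$K\mu>L\qquad\text{and}\qquad\{F\le\beta+1\}\subset\{g\le\rho\}.\tag{3}$$
The function $F$ is Lipschitz, has compact sublevel sets, and equals $f$ on $X$. By (C2),
$$\partial F(x)\subset\nabla f(x)+N(x),\qquad\text{where }
N(x)=\begin{cases}\{0\}&\text{if }g(x)<0,\\ [0,K]\cdot\partial g(x)&\text{if }g(x)=0,\\ K\,\partial g(x)&\text{if }g(x)>0.\end{cases}\tag{4}$$
The map $N$ is bounded and has closed graph. Moreover,
$$P=\{x:\ g(x)\le\rho\text{ and }0\in\nabla f(x)+N(x)\}.\tag{5}$$
Indeed, this is clear where $g<0$. Where $0\le g\le\rho$, an equation $-\nabla f(x)=t\zeta$ with $t\ge0$ and $\zeta\in\partial g(x)$ forces $t\le L/\mu<K$. So the right side of (5) has no point with $g>0$, and it agrees with $P$ on $\{g=0\}$ by Lemma 3(c).

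## 4. The quadratic model

**Lemma 4.** *Let $p$ be a nondegenerate critical point of $f|_X$. There is an invertible symmetric matrix $A$ of index $\lambda_p$ such that, for all $x\ne p$ near $p$,*
$$\theta\,(\nabla f(x)+\nu)+(1-\theta)A(x-p)\ne0\qquad\text{for all }\theta\in[0,1],\ \nu\in N(x).\tag{6}$$

*Proof.* Translate so that $p=0$, and put $H=\nabla^2f(0)$. If $p$ is interior, take $A=H$. The expression in (6) is then $Hx+o(|x|)$, uniformly in $\theta$, which proves the claim.

Now let $p$ be a boundary point, with $\alpha,n,T,E,Z,Q$ as in Section 1.

*The matrix.* Let $w$ be the shortest vector of $\partial g(0)$. By Lemma 3(c), $\langle n,w\rangle>0$. Rescale $w$ so that $\langle n,w\rangle=1$. Then
$$\langle\zeta,w\rangle>\mu|w|\qquad\text{for all }\zeta\in\partial g(0).\tag{7}$$
(We need $w$ because, at a sharp concave corner, $n$ itself may point into $X$.) Every vector splits uniquely as
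$$x=x_E+x_Z+\langle n,x\rangle w,\qquad x_E\in E,\quad x_Z\in Z.$$
Define $A$ by
$$\langle Ax,y\rangle=Q(x_E,y_E)-\langle x_Z,y_Z\rangle+\langle n,x\rangle\langle n,y\rangle.$$
It is symmetric and invertible, its index is $\operatorname{index}Q+\dim Z=\lambda_p$, and $Aw=n$.

*Passing to a limit.* Suppose (6) fails for triples $(x_k,\theta_k,\nu_k)$ with $0\ne x_k\to0$. Since $A$ is invertible, $\theta_k>0$. Put $s_k=|x_k|/\theta_k$. Pass to a subsequence along which the sign of $g(x_k)$ is constant and
$$x_k/|x_k|\to e,\qquad\theta_k\to\theta,\qquad\nu_k\to\nu\in N(0).$$
Substitute $\nabla f(x_k)=-\alpha n+Hx_k+o(|x_k|)$ into the vanishing expression (6), and divide by $|x_k|$. This gives
$$\frac{(x_k,\ \nu_k-\alpha n)}{s_k}\longrightarrow(\theta e,\ v),\qquad v:=-\theta He-(1-\theta)Ae.\tag{8}$$
The limit is nonzero, since $v=-Ae\neq0$ when $\theta=0$. So $s_k$ converges, and its limit is zero exactly when $\nu=\alpha n$. Since $\theta_k=|x_k|/s_k$, it follows that
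$$\text{if }\nu\ne\alpha n,\text{ then }\theta=0\text{ and }Ae\text{ is a positive multiple of }\alpha n-\nu.\tag{9}$$

*Case 1: $g(x_k)<0$.* Here $\nu=0$. By (9) and $Aw=n$, the vector $e$ is a positive multiple of $w$, so it is outward. This contradicts Lemma 3(a).

*Case 2: $g(x_k)>0$.* Here $\nu\in K\partial g(0)$, so (7) and (3) give
$$\langle\nu,w\rangle>L|w|\ge\langle\alpha n,w\rangle.$$
By (9), $\langle n,e\rangle=\langle Ae,w\rangle<0$. This is impossible, since $e\in\operatorname{Tan}(X^*,0)$ and $n\in\operatorname{Nor}(X,0)$.

*Case 3: $g(x_k)=0$.* We show in turn that $e_E$ and $e_Z$ vanish.

**(i) Nondegeneracy gives $e_E=0$ and $\theta=0$.**

Suppose first that $\nu\ne\alpha n$. The space $E$, being the projection of $T$, is a linear subspace of $\operatorname{Tan}(X^*,0)$. It is therefore orthogonal to $\operatorname{Nor}(X,0)$, which contains $n$ and $\nu$. By (9), $\theta=0$ and $Q(e_E,u)=\langle Ae,u\rangle=0$ for all $u\in E$. Hence $e_E=0$.

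Suppose instead that $\nu=\alpha n$, so that $s_k\to0$. For large $k$, the pairs $(x_k,\nu_k/|\nu_k|)$ lie in $\operatorname{Nor}X$. Differentiating $z\mapsto z/|z|$ at $\alpha n$ and using (8), we get
$$\big(\theta e,\ \alpha^{-1}(v-\langle v,n\rangle n)\big)\in T.$$
Thus $\theta e\in E$, that is, $\theta e=\theta e_E$. By (1), for every $u\in E$,
$$0=\alpha\,\mathrm{II}(\theta e_E,u)-\langle v,u\rangle=\theta Q(e_E,u)+(1-\theta)Q(e_E,u)=Q(e_E,u).$$
So $e_E=0$. Then $\theta e=0$, and hence $\theta=0$.

**(ii) Lemma 3(b) gives $e_Z=0$.**

Apply Lemma 3(b) at $x_k$ with $z=0$, and at $0$ with $z=x_k$. For some constant $M$,
$$\langle\nu_k,x_k\rangle\le M|x_k|^2,\qquad-\langle n,x_k\rangle\le M|x_k|^2.$$
Also, $0\le\langle\nu_k,w\rangle\le K|w|$ for large $k$, by (7) and (C1). The vector $y_k=x_k-\langle n,x_k\rangle w$ is orthogonal to $n$, so
$$\langle\nu_k-\alpha n,\,y_k\rangle=\langle\nu_k,x_k\rangle-\langle n,x_k\rangle\langle\nu_k,w\rangle\le M(1+K|w|)\,|x_k|^2.$$
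Divide by $s_k|x_k|$. The right side becomes $M(1+K|w|)\theta_k$, which tends to $0$. By (8) and (i), the left side tends to $\langle-Ae,e_Z\rangle=|e_Z|^2$. Hence $e_Z=0$.

We now have $e=\langle n,e\rangle w$. Since $e$ is a nonzero element of $\operatorname{Tan}(X^*,0)$, the coefficient is positive. So $e$ is outward, which again contradicts Lemma 3(a). ∎

## 5. Proof of the theorems

**Proof of A1.** By (5), the set $P$ is compact. By Lemma 4 with $\theta=1$, it is discrete. Hence it is finite. ∎

**Removing the penalty.** Apply Lemma 1 to $g$ on $[0,\rho]$. It gives a strong deformation retraction $R_t$ of $\{g\le\rho\}$ onto $X$ with
$$F(R_tx)\le F(x)+(L-K\mu)\,|R_tx-x|\le F(x).$$
Together with (3), this shows that for every $c\le\beta$,
$$R_t\text{ restricts to a strong deformation retraction of }\{F\le c\}\text{ onto }X_c.\tag{10}$$

**Proof of A2.** Take $\beta\ge b$. By (3)–(5), every critical point of $F$ in $\{F\le\beta+1\}$ belongs to $P$, where $F=f$. So Lemma 1 gives a strong deformation retraction $D_t$ of $\{F\le b\}$ onto $\{F\le a\}$. By (10), the restriction of $R_1\circ D_t$ to $X_b$ is a strong deformation retraction of $X_b$ onto $X_a$. ∎

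**Proof of Theorem B.** The set $(-\infty,\beta]\setminus f(P)$ has finitely many components, each an interval of positive length. Choose $\eta\in(0,1]$ so small that each component contains a segment of the form $[c-\eta,c+2\eta]$.

Lemma 4 and (4) verify hypothesis (2). Apply Lemma 2 to $F$, $P$ and $C=\{F\le\beta+1\}$. The resulting function $\Phi$ satisfies $P\subset\{\Phi\le\beta\}\subset C$, so it has the first two properties in Theorem B.

Let $I$ be one of the components. By Lemma 1, the inclusions between sublevel sets of $F$ at levels in $I$ are homotopy equivalences. The same holds for $\Phi$. Choose $[c-\eta,c+2\eta]\subset I$, and consider
$$\{\Phi\le c-\eta\}\subset\{F\le c\}\subset\{\Phi\le c+\eta\}\subset\{F\le c+2\eta\}.$$
The composite of any two consecutive inclusions is a homotopy equivalence. The middle inclusion therefore has both a left and a right homotopy inverse, so it is a homotopy equivalence. With (10), this gives
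$$X_t\simeq\{F\le t\}\simeq\{\Phi\le t\}\qquad\text{for all }t\in I.\qquad∎$$

**Proof of A3 and A4.** Take $\beta>\max(c,\max_Xf)$, and apply (M) to the function $\Phi$ of Theorem B. If $c$ is regular, then $X_c\simeq\{\Phi\le c\}$ has the stated CW type. If $c$ is critical and $\delta$ is small, then
$$X_{c+\delta}\simeq\{\Phi\le c+\delta\}\simeq\{\Phi\le c-\delta\}\cup\text{cells}\simeq X_{c-\delta}\cup\text{cells},$$
with one $\lambda_p$-cell for each $p\in P$ at level $c$. ∎

**Remark.** The proof uses only that $f$ is $C^1$ and that $\nabla f$ is differentiable at the points of $P$. Theorems A and B therefore hold under this weaker assumption.

## Appendix. Complementary regular sets

Commaret also states Theorem A for *complementary regular* sets. These are the compact sets $X$ such that:

- $X=\overline{\operatorname{int}X}$;
- $X^*$ has positive reach;
- for some $\mu>0$, we have $|\xi|\ge\mu$ for all $\xi\in\partial d_X(z)$ and all $z\notin X$ close enough to $X$.

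He shows that these are exactly the regular offsets. Here is a direct proof of the implication needed to cover that formulation: *a nonempty complementary regular set is a regular offset.*

Take $0<\varepsilon<\operatorname{reach}X^*$ and $Y=\{d_{X^*}\ge\varepsilon\}$. We use one fact of Federer [5, Theorem 4.8]. If $0<d_{X^*}(z)<\varepsilon$ and $x\in X^*$ is nearest to $z$, then $x+\varepsilon(z-x)/|z-x|$ lies at distance $\varepsilon$ from $X^*$. Hence $d_Y<\varepsilon$ on $\operatorname{int}X$. Points outside $X$ are interior to $X^*$, so $d_Y>\varepsilon$ there. Therefore $X=\{d_Y\le\varepsilon\}$ and $\{d_Y=\varepsilon\}\subset\operatorname{bd}X$.

Suppose $d_Y(x)=\varepsilon$ and $0\in\partial d_Y(x)$. By (C4), $x$ is a convex combination $\sum a_iy_i$ of its nearest points in $Y$. For every $z$,
$$d_Y(z)^2\le\sum a_i|z-y_i|^2=\varepsilon^2+|z-x|^2.$$
Since $d_X=\max(d_Y-\varepsilon,0)$, it follows that $d_X(z)\le|z-x|^2/(2\varepsilon)$.

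Take $r>0$ small and $z_0\notin X$ with $|z_0-x|<r/2$. The function $d_X(z)-\frac\mu2|z-z_0|$ is positive at $z_0$ and negative on the sphere $|z-x|=r$. It therefore has a local maximum at some $z_1\notin X$ inside the sphere. By (C1) and (C3), $d_X$ increases at rate greater than $\mu/2$ from $z_1$ in the direction of the shortest vector of $\partial d_X(z_1)$. This contradicts maximality, so $\varepsilon$ is a regular value of $d_Y$. ∎
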